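\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{From heterogeneous drivers on random roads\\ to macroscopic traffic flow models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a macroscopic traffic flow model from a follow-the-leader model in which both the drivers and the road are random. The road is an arbitrary stationary ergodic environment in space and time, and may carry randomly placed and randomly timed traffic lights. No concavity of the velocity and no mixing of the road are assumed. The types of the drivers form a finite Markov chain, or are independent and satisfy a condition which excludes arbitrarily rare slow drivers. We prove that the rescaled positions converge almost surely to the solution of a deterministic Hamilton--Jacobi equation, and that the density solves an LWR model. The result fails if the drivers are only assumed ergodic.
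\end{abstract}

\section{Introduction}

The traffic on a long road is heterogeneous in three ways. Drivers and vehicles differ from one another. The road changes from place to place, because of bends, speed limits and intersections. Its state also changes in time, because of traffic lights and incidents. Microscopic models follow each vehicle and can describe all of this. Macroscopic models, such as the LWR model \cite{LW,Ri}, replace it by a single relation between flow and density, the fundamental diagram. The purpose of this paper is to prove that such a relation emerges when the three kinds of disorder are present together.

For identical drivers on a uniform road, the passage from follow-the-leader models to the LWR model is well understood, see for instance \cite{DFR}. Random drivers on a uniform road were considered formally in \cite{CLB} and rigorously by Cardaliaguet and Forcadel \cite{CF1}. Their proof uses explicit correctors, in which all the cars have the same constant speed. These are no longer available when the road is not uniform. Later works deal with one localized feature of an otherwise uniform road \cite{FSZ,CF2,Ca,ACC}. Among them, \cite{CF2} allows finitely many random types of drivers, with concave velocities which do not depend on time. For a street with many signals, the existence of a macroscopic fundamental diagram was shown by Daganzo and Geroliminis \cite{DG} within the variational theory of traffic, that is, for one class of vehicles, a concave flux and fixed timing patterns.

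The continuous analogue of our problem is the equation $\partial_tu=V(\partial_\xi u,\xi/\ep,u/\ep,t/\ep)$, with a nonconvex Hamiltonian which is random in the space variable, in the unknown and in time. Stochastic homogenization of nonconvex equations is known in dimension one for environments which depend on space only \cite{ATY,Gao,Jin}, and it may fail in dimension two \cite{Zi}. Results in time-dependent environments use convexity \cite{Sc} or a finite range of dependence in time \cite{DSZ}. None of these hypotheses holds here. In particular a car keeps its type forever, so the randomness of the drivers does not decorrelate in time.

\subsection{Description of the model and assumptions}

The cars are labelled by $i\in\Z$, in the direction of the traffic. Car $i$ has position $U_i(t)$ and reacts to the $d\ge1$ cars in front of it, through the headways $\nabla_iU=(U_{i+k}-U_i)_{1\le k\le d}$. Its type $Z_i$ belongs to a standard Borel space $\cZ$. We write $\bP$ and $\bE$ for probability and expectation with respect to $Z=(Z_i)$. The road is an element $\omega$ of a probability space $(\Omega,\mathcal F,\mathbb P)$ and is independent of $Z$. The model is
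\begin{equation}\label{model}
\frac d{dt}U_i(t)=V_{Z_i}\big(\nabla_iU(t),U_i(t),t,\omega\big),\qquad i\in\Z .
\end{equation}
For $e\in\R^d$ and $Y\in\R$, the vectors $e+Y$ and $e\wedge Y$ are defined coordinatewise. We assume the following.
\begin{itemize}
\item[$(H_1)$] $V$ is measurable, $0\le V\le V_{\max}$, and
$$|V_z(e,x,t,\omega)-V_z(e',x',t,\omega)|\le L(|e-e'|_\infty+|x-x'|).$$
\item[$(H_2)$] $V$ is nondecreasing in each $e_k$, and $V=0$ when $e_1\le1$.
\item[$(H_3)$] $\delta(Y):=\sup|V_z(e,x,t,\omega)-V_z(e\wedge Y,x,t,\omega)|$ tends to $0$ as $Y\to+\infty$.
\item[$(H_4)$] There is a measurable, measure preserving and ergodic action $(\tau_{x,t})$ of $\R^2$ on $\Omega$ such that $V_z(e,x+x',t+t',\omega)=V_z(e,x,t,\tau_{x',t'}\omega)$.
\item[$(H_5)$] One of the following two conditions holds.
\begin{itemize}
\item[(a)] The $Z_i$ are i.i.d., and there are $\pi>0$ and an integer $H\ge1$ with this property: for each $z\in\cZ$ there is a Borel set $A_z\subset\cZ$ such that $\bP(Z_0\in A_z)\ge\pi$ and
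$$V_{z'}(e,\cdot)\le V_z(e+H,\cdot)\qquad\forall z'\in A_z,\ e\in[1,+\infty)^d .$$
\item[(b)] $\cZ$ is finite and $(Z_i)$ is a stationary irreducible Markov chain.
\end{itemize}
\end{itemize}
The constant $1$ in $(H_2)$ only fixes the unit of length. The actual jam spacing may depend on $z$, $x$ and $t$. The velocity may vanish for all headways in some regions of space-time, as it does at a red light. Periodic roads satisfy $(H_4)$ after a uniform random translation.

Condition (b) covers any finite set of independent types, and also correlated or periodic arrangements. Condition (a) says that every driver, given $H$ extra units of room, is at least as fast as a fixed fraction of the population. It holds for \emph{every} law of the types if all drivers have the same free speed, that is, if $V_z(e,x,t,\omega)$ does not depend on $(z,e)$ when $e_1\ge H$. It plays the role of the last assumption of \cite{CF1}, which also limits rare slow drivers.

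\subsection{Main results}

For $\ep>0$, let $U^\ep$ solve \eqref{model} for $t\ge0$, with real initial data such that
\begin{equation}\label{init}
U^\ep_{i+1}(0)\ge U^\ep_i(0)+1,\qquad \lim_{\ep\to0,\ \ep i\to\xi}\ep U^\ep_i(0)=u_0(\xi)\quad\forall\xi\in\R,
\end{equation}
where $u_0$ is Lipschitz continuous.

\begin{Theorem}[Convergence result]\label{th:main}
Assume $(H_1)$--$(H_5)$. There are a deterministic, nondecreasing and Lipschitz continuous map $\bar F:\R\to[0,V_{\max}]$, vanishing on $(-\infty,1]$, and an event of full $\mathbb P\otimes\bP$ probability on which the following holds. For all initial data satisfying \eqref{init},
$$\lim_{\ep\to0,\ \ep(i,s)\to(\xi,t)}\ep U^\ep_i(s)=u(\xi,t)$$
locally uniformly, where $u$ is the viscosity solution of
\begin{equation}\label{macro}
\partial_tu=\bar F(\partial_\xi u)\quad\text{in }\R\times(0,+\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
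\end{Theorem}

The first ingredient of the proof is that the drivers average out on every road, stationary or not. Let $N(x,t)=\max\{i:U_i(t)\le x\}$.

\begin{Theorem}[Concentration]\label{th:conc}
Assume $(H_1)$, $(H_2)$ and $(H_5)$. There is a constant $C$ such that, for every $\omega$ and every solution of \eqref{model} starting at time $s$ from a configuration (see Section \ref{sec:micro}) which does not depend on $Z$,
$$\bP\big(|N(x,t)-\bE N(x,t)|\ge\lambda+1\big)\le2\exp\Big(-\frac{\lambda^2}{C(1+t-s)}\Big)\qquad\forall x\in\R,\ t\ge s,\ \lambda\ge0.$$
\end{Theorem}

A change of one driver can make the following cars miss a green light, and there is no useful pathwise bound on its effect. We use instead a simple monotonicity: \emph{inserting cars in the queue, whatever their types, can only delay the cars behind them}. A driver can thus be replaced by the next suitable one, at the cost of a shift of labels with bounded mean.

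The next two results concern $(H_5)$. The first allows an arbitrary distribution of the maximal speeds.

\begin{Proposition}\label{pr:speeds}
Let the $Z_i$ be i.i.d. and let $V_z=a_zG_z$, where $z\mapsto a_z$ is measurable with values in a compact subset of $(0,+\infty)$. Assume that $G$ satisfies $(H_1)$--$(H_4)$ and does not depend on $(z,e)$ when $e_1\ge H$. Then the conclusion of Theorem \ref{th:main} holds for the velocity $\lambda V$, for all $\lambda>0$ outside a countable set. If $G$ does not depend on $t$, it holds for all $\lambda>0$.
\end{Proposition}

\begin{Proposition}\label{pr:counter}
There are a velocity satisfying $(H_1)$--$(H_4)$ with $d=1$, and a stationary ergodic sequence of types in an infinite set $\cZ$, independent of the road, such that the solution starting from $U_i(0)=2i$ satisfies almost surely
$$\liminf_{t\to+\infty}U_0(t)/t=1,\qquad\limsup_{t\to+\infty}U_0(t)/t=2 .$$
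\end{Proposition}

On a uniform road, the drivers enter the proof of \cite{CF1} essentially through a law of large numbers. Proposition \ref{pr:counter} shows that this is not enough on a random road. We do not know whether Theorem \ref{th:main} holds for all i.i.d. types without the domination condition in (a). In particular it contains the convergence result of \cite{CF1} for finitely many types and data as in \eqref{init}, but not for every compact set of types. We obtain no explicit formula for $\bar F$.

Let us describe the rest of the proof and the origin of its ideas. By Theorem \ref{th:conc}, the evolution averaged over the drivers is a semigroup up to errors which are summable over scales. It is therefore uniformly close to a monotone scheme in a space-time random environment. We show that every such scheme homogenizes in dimension one (Theorem \ref{th:scheme}). The use of martingale concentration in place of subadditivity comes from \cite{AC}, and in traffic models from \cite{CF2}, where the martingale increments are controlled through estimates on the speeds and the headways. The flux of a scheme is defined on the densities which carry ergodic equilibria and is extended by linear interpolation. This idea comes from the hydrodynamics of attractive particle systems, with Markov dynamics in a homogeneous or static environment, see \cite{Re,BGRS} and the references therein. Our crossing lemma plays the role of the macroscopic stability property of \cite{BM}. The counterexample adapts the mechanism of \cite{Zi,BL}.

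\subsection{Link with the LWR model}

Let $\rho^\ep(t)=\ep\sum_i\delta_{\ep U^\ep_i(t/\ep)}$ and $f(\rho)=\rho\bar F(1/\rho)$.

\begin{Corollary}
Under the assumptions of Theorem \ref{th:main}, almost surely, $\rho^\ep(t)$ converges vaguely and locally uniformly in time to the entropy solution of
$$\partial_t\rho+\partial_xf(\rho)=0,\qquad\rho(\cdot,0)=(u_0^{-1})' .$$
\end{Corollary}

\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $u_0$. We have $1\le u_0'\le\Lambda$, hence $1\le\partial_\xi u\le\Lambda$. Let $\nu(\cdot,t)$ be the inverse of $u(\cdot,t)$. For $\varphi\in C_c(\R)$, Theorem \ref{th:main} gives
$$\int\varphi\,d\rho^\ep(t)=\int\varphi\big(\ep U^\ep_{\lfloor\xi/\ep\rfloor}(t/\ep)\big)d\xi\longrightarrow\int\varphi(u(\xi,t))\,d\xi=\int\varphi\,\partial_x\nu\,dx .$$
If a test function $\psi$ touches $\nu$ from above, then $\partial_x\psi>0$ at the contact point, and the local inverse of $\psi$ touches $u$ from below. This yields $\partial_t\psi+f(\partial_x\psi)\le0$. The other inequality is symmetric, so $\nu$ is a viscosity solution of $\partial_t\nu+f(\partial_x\nu)=0$. The flux $f$ is Lipschitz on $[1/\Lambda,1]$. In dimension one, the space derivative of such a solution is the entropy solution of the conservation law \cite{KR}.
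\end{proof}

\section{Some properties of the microscopic and macroscopic models}

Unless stated otherwise, $C$ denotes a constant which depends only on $L$, $V_{\max}$, $d$ and the data in $(H_5)$. It never depends on $\omega$.

\subsection{The microscopic model}\label{sec:micro}

A \emph{configuration} is a sequence $U\in[-\infty,+\infty]^\Z$ such that $U_{i+1}\ge U_i+1$ and $U_i\to\pm\infty$ as $i\to\pm\infty$. Infinite positions allow parts of the road to be empty. Cars at $\pm\infty$ do not move, and $V$ is extended to infinite headways by monotone limit.

Picard iteration on the displacements gives a unique solution of \eqref{model} from any configuration. It remains a configuration, because $V\le L(e_1-1)_+$. A \emph{subsolution} is a family of configurations whose finite coordinates are absolutely continuous and satisfy $0\le\frac d{dt}U_i\le V_{Z_i}(\nabla_iU,U_i,t,\omega)$. We denote by $N$, $N'$, \dots\ the counting functions of $U$, $U'$, \dots

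\begin{Lemma}[Comparison]\label{lem:comp}
There is a constant $M\ge V_{\max}+1$ with the following properties. Let $U$ be a subsolution and $U'$ a solution on $[s,t]$, for the same types and the same road. Set $n=1+t-s$.
\begin{itemize}
\item[(i)] If $U_j(s)\le U_j'(s)$ for all $j\ge i$, then $U_i(t)\le U'_i(t)$.
\item[(ii)] If $U_j(s)\le U'_j(s)$ for $i\le j\le i+Mn$, then $U_i(t)\le U_i'(t)+1$.
\item[(iii)] We have $0\le N(x,s)-N(x,t)\le Mn$.
\item[(iv)] If $U_j(s)\le U'_j(s)$ for $|j-N'(x,s)|\le Mn$, then $N(x,t)\ge N'(x,t)-1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume that the initial order holds for $i\le j\le i+md$. For such $j$ put $a_j=(U_j-U'_j)_+$, with $a_j=0$ if one of the two positions is infinite. Then $a_j\le V_{\max}(t-s)$. By $(H_1)$ and $(H_2)$,
$$\dot a_j\le La_j+L\max_{1\le k\le d}a_{j+k}\qquad\text{for }i\le j\le i+(m-1)d .$$
So $b_l=\max_{i\le j\le i+ld}a_j$ satisfies $b_l(r)\le2L\int_s^rb_{l+1}$ for $l<m$. It follows that
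$$a_i(t)\le V_{\max}(t-s)\frac{(2L(t-s))^m}{m!} .$$
Letting $m\to\infty$ gives (i). Taking $m=\lfloor Mn/d\rfloor$ with $M$ large gives (ii).

The cars which pass $x$ between $s$ and $t$ start in $(x-V_{\max}(t-s),x]$, which proves (iii). For (iv), let $i=N'(x,t)$. By (iii) for $U'$, we can apply (ii) to this label. Hence $U_{i-1}(t)\le U_i(t)-1\le U_i'(t)\le x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conc}]
Let $n=\lceil M(1+t-s)\rceil$ and $b=N(x,s)+n$. Send the cars with label larger than $b$ to $+\infty$, and call $\hat U(s)$ the new configuration. Let $X$ be the value at $(x,t)$ of the counting function of the solution starting from $\hat U(s)$. By Lemma \ref{lem:comp},
$$N(x,t)-1\le X\le N(x,t),\qquad b-2n\le X\le b-n .$$
A car is only influenced by the cars ahead of it. So $X$ is a function of the $2n$ types $Z_b,Z_{b-1},\dots,Z_{b-2n+1}$, which we reveal in this order. In case (b), the sequence read in this order is again an irreducible Markov chain.

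Fix $j\le b$ and the types $Z_b,\dots,Z_{j+1}$. Let $g(z)$ be the conditional expectation of $X$ given in addition $Z_j=z$. We claim that
\begin{equation}\label{osc}
g(z')\ge g(z)-\kappa\qquad\forall z,z'\in\cZ,
\end{equation}
for a constant $\kappa$ which depends only on the data in $(H_5)$.

Let $Z'$ have the conditional law corresponding to $z'$. In case (a), let $G$ be the first integer $k\ge H$ such that $Z'_{j-k}\in A_z$. In case (b), let $G$ be the first $k\ge1$ such that $Z'_{j-k}=z$. Then $\bE G\le\kappa$, where $\kappa=H+1/\pi$ in case (a) and $\kappa$ is the largest mean hitting or return time in case (b). Define
$$\sigma(i)=\begin{cases}i&\text{if }i>j,\\ i-G&\text{if }i\le j,\end{cases}\qquad Z''_j=z,\qquad Z''_i=Z'_{\sigma(i)}\ \text{ for }i\ne j .$$
By the strong Markov property, $Z''$ has the conditional law corresponding to $z$. Let $U'$ and $U''$ be the solutions starting from $\hat U(s)$ with types $Z'$ and $Z''$, and let $X'$ and $X''$ be the corresponding values of $X$.

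Set $\tilde U_i=U'_{\sigma(i)}$. We check that $\tilde U$ is a subsolution for the types $Z''$. Since $\sigma(i)+k\le\sigma(i+k)$, we have $\nabla_{\sigma(i)}U'\le\nabla_i\tilde U$ whenever $\tilde U_i$ is finite. By $(H_2)$ this settles all $i\neq j$, and also $i=j$ in case (b). In case (a), consecutive cars are at distance at least $1$, so $\nabla_{j-G}U'+G\le\nabla_j\tilde U$. As $G\ge H$ and $Z'_{j-G}\in A_z$, we get
$$V_{Z'_{j-G}}(\nabla_{j-G}U',\cdot)\le V_z(\nabla_{j-G}U'+H,\cdot)\le V_z(\nabla_j\tilde U,\cdot),$$
as required.

Since $\sigma(i)\le i$, we have $\tilde U(s)\le U''(s)$. Lemma \ref{lem:comp}(i) gives $U'_{i-G}(t)\le\tilde U_i(t)\le U''_i(t)$ for all $i$. With $i=X''$, this shows that $X'\ge X''-G$. Taking expectations proves \eqref{osc}.

Thus each increment of the Doob martingale of $X$ lies, conditionally on the past, in an interval of length $\kappa$. The Azuma--Hoeffding inequality gives $\bP(|X-\bE X|\ge\lambda)\le2\exp(-\lambda^2/(n\kappa^2))$, and the theorem follows.
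\end{proof}

\subsection{The macroscopic model}

We use the following classical facts on viscosity solutions, see \cite{Ba}.

\begin{Proposition}\label{pr:visc}
Let $\bar F$ and $u_0$ be Lipschitz continuous. Let $v$ be an upper semicontinuous subsolution and $v'$ a lower semicontinuous supersolution of \eqref{macro}, both at bounded distance from $u_0$ on bounded time intervals. Then $v\le v'$. In this class \eqref{macro} has a unique solution. It is Lipschitz continuous, it keeps the bounds on $u_0'$, and it depends continuously on $\bar F$ for the locally uniform convergence.
\end{Proposition}

\section{Construction of the effective velocity}

\subsection{Averaging over the drivers}

Let
$$\cK=\{w:\Z\to\R\ :\ 0\le w(x+1)-w(x)\le1\ \ \forall x\in\Z\} .$$
To an integer-valued $v\in\cK$ we associate the configuration $A_j=\inf\{x\in\Z:v(x)\ge j\}$. Its counting function equals $v$ on $\Z$. For an integer $c$, the configuration of $v+c$ is $(A_{j-c})_j$. Let $N[v,s]$ be the counting function of the solution which starts from $A$ at time $s$. For a fixed road, $s\le t$ and $w\in\cK$, we define
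\begin{equation}\label{defS}
S_{s,t}w(x)=\int_0^1\bE\Big[N\big[\lfloor w+\theta\rfloor,s\big](x,t)\Big]d\theta,\qquad x\in\Z .
\end{equation}
An interval $(x,x+1]$ contains at most one car, so $S_{s,t}$ maps $\cK$ into $\cK$. It is monotone by Lemma \ref{lem:comp}(i). The law of $Z$ is invariant under shifts of the labels, so the integrand in \eqref{defS} increases by $1$ when $\theta$ does. Hence $S_{s,t}(w+c)=S_{s,t}w+c$ for all $c\in\R$, and $S_{s,t}$ is nonexpansive for the sup norm $\|\cdot\|$.

The road dynamics is not invariant under shifts of the labels for fixed $Z$, and this is what the average restores. The price is the loss of the semigroup property, which we now estimate.

\begin{Lemma}\label{lem:semi}
For $r\le s\le t$ and $w\in\cK$, we have
$$\|S_{r,t}w-S_{s,t}S_{r,s}w\|\le C(1+t-r)^{2/3} .$$
\end{Lemma}

\begin{proof}
Put $n=1+t-r$ and $K=\lceil n^{2/3}\rceil+2$. Let $U$ be the solution with counting function $N=N[\lfloor w\rfloor,r]$. Let $v=\lfloor S_{r,s}w\rfloor$ and let $A$ be the configuration of $v$. Since $|\bE N(\cdot,s)-v|\le1$ on $\Z$, Theorem \ref{th:conc} gives
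$$\bP\big(|N(y,s)-v(y)|>K\big)\le\eta:=2e^{-n^{1/3}/C}\qquad\forall y\in\Z .$$
Fix a label $j$. With $y$ ranging over $\Z$, we have
$$\{U_{j-K}(s)>A_j\}\subset\bigcup_{y\ge A_j}\{U_{j-K}(s)>y\},\qquad\{U_{j+K+1}(s)<A_j\}\subset\bigcup_{y<A_j}\{U_{j+K}(s)\le y\} .$$
In the first union $v(y)\ge j$ and $N(y,s)<j-K$. In the second one $v(y)<j$ and $N(y,s)\ge j+K$. So every event in these unions has probability at most $\eta$. Both unions are monotone, and therefore have probability at most $\eta$ too, even when $A_j$ is infinite.

Fix $x\in\Z$ and a constant $C_1$. Outside an event of probability at most $CC_1n\eta$,
\begin{equation}\label{sandwich}
A_{i-K-1}\le U_i(s)\le A_{i+K+1}\qquad\text{whenever }|i-w(x)|\le C_1n .
\end{equation}
Let $N^\pm=N[v\pm(K+1),s]$. By Lemma \ref{lem:comp}(iii), the values of $N$ and $N^\pm$ at $(x,s)$ and at $(x,t)$ are always within $Cn$ of $w(x)$. If $C_1$ is large enough, \eqref{sandwich} and Lemma \ref{lem:comp}(iv) therefore imply
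$$N^-(x,t)-1\le N(x,t)\le N^+(x,t)+1 .$$
Now $\bE N^\pm(x,t)=S_{s,t}v(x)\pm(K+1)$. Taking expectations, we obtain
$$|\bE N(x,t)-S_{s,t}v(x)|\le K+2+Cn^2\eta\le Cn^{2/3} .$$
Finally $|\bE N(x,t)-S_{r,t}w(x)|\le1$ and $\|S_{s,t}v-S_{s,t}S_{r,s}w\|\le1$.
\end{proof}

\begin{Corollary}\label{cor:tele}
For all integers $k,\ell\ge1$ and all $w\in\cK$,
$$\|S_{0,k\ell}w-S_{(k-1)\ell,k\ell}\cdots S_{\ell,2\ell}S_{0,\ell}w\|\le Ck\ell^{2/3} .$$
\end{Corollary}

\begin{proof}
Let $E(k)$ be the supremum of the left-hand side over $w$ and over all starting times. Then $E(1)=0$. For $k\ge2$, let $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$. Lemma \ref{lem:semi} and nonexpansiveness give $E(k)\le E(k_1)+E(k_2)+C(k\ell)^{2/3}$. Since $k_1/k\in[1/3,1/2]$, we have $k_1^{2/3}+k_2^{2/3}\ge\frac65k^{2/3}$. By induction, $E(k)\le5C\ell^{2/3}(k-k^{2/3})$.
\end{proof}

Next we replace $S_{0,\ell}$ by an operator with a finite range of dependence.

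\begin{Definition}
A \emph{scheme of range $R$} is a map $T:\cK\to\cK$ such that
\begin{itemize}
\item[(S1)] $T(w+c)=Tw+c$ for all $c\in\R$;
\item[(S2)] $Tw(x)\le Tw'(x)$ whenever $w\le w'$ on $[x-R,x+R]$;
\item[(S3)] the functions $x\mapsto0$ and $x\mapsto x$ are fixed by $T$.
\end{itemize}
For $y\in\Z$, the translated scheme $T^{(y)}$ is defined by $T^{(y)}(w(\cdot+y))=(Tw)(\cdot+y)$.
\end{Definition}

\begin{Lemma}\label{lem:approx}
For each integer $\ell\ge1$ there are an integer $R$ and schemes $T^\omega$ of range $R$, measurable in $\omega$, such that $T^{\tau_{y,0}\omega}=(T^\omega)^{(y)}$ for $y\in\Z$, and $\|T^\omega w-S^\omega_{0,\ell}w\|\le1$ for all $w\in\cK$.
\end{Lemma}

\begin{proof}
Take $Y\ge1$, and divide $[0,\ell]$ into steps $[t_m,t_{m+1}]$ of length $\Delta$. On each step, freeze the cars ahead and truncate the headways:
$$\frac d{dt}\tilde U_i(t)=V_{Z_i}\Big(\big(\tilde U_{i+k}(t_m)-\tilde U_i(t)\big)_{1\le k\le d}\wedge Y,\ \tilde U_i(t),t,\omega\Big) .$$
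These are decoupled scalar Lipschitz equations. By $(H_2)$ they preserve the order between configurations, and $\tilde U_i(t)\le\tilde U_{i+1}(t_m)-1$, so that $\tilde U(t)$ is a configuration.

Let $U$ solve \eqref{model} with the same initial data. Gronwall's lemma gives
$$\sup_i|\tilde U_i(\ell)-U_i(\ell)|\le\ell e^{3L\ell}\big(LV_{\max}\Delta+\delta(Y)\big) .$$
By $(H_3)$ we can choose $\Delta$ and $Y$ so that this is at most $1$. Then $|\tilde N-N|\le1$ at time $\ell$.

For given types and a given road, $\tilde N(y,t_{m+1})$ is determined by the restriction of $\tilde N(\cdot,t_m)$ to $[y-V_{\max}\Delta,y+V_{\max}\Delta+Y]$. So there is $R$ such that $\tilde N(x,\ell)$ is determined by the restriction of $\tilde N(\cdot,0)$ to $[x-R,x+R]$.

Define $T^\omega$ by \eqref{defS}, with $(s,t)=(0,\ell)$ and $\tilde N$ in place of $N$. As for $S_{0,\ell}$, it maps $\cK$ into $\cK$, is monotone and satisfies (S1). If $w\le w'$ on $[x-R,x+R]$, then $T^\omega w(x)\le T^\omega(w\vee w')(x)=T^\omega w'(x)$, which is (S2). Property (S3) holds because nothing moves on an empty road or in a full jam. The covariance follows from $(H_4)$.
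\end{proof}

\subsection{Homogenization of monotone schemes}

This subsection does not refer to the traffic model. Given a sequence $\mathbf T=(T_k)_{k\in\Z}$ of schemes of range $R$, a \emph{solution} is a function $w(x,k)$ such that $w(\cdot,k)\in\cK$ and $w(\cdot,k+1)=T_kw(\cdot,k)$. The group $\Z^2$ acts on such sequences by $\vartheta_{y,j}\mathbf T=(T^{(y)}_{k+j})_k$.

\begin{Theorem}\label{th:scheme}
Let $\mathbf T$ be a random sequence of schemes of range $R$, whose law $\mathbb Q$ is invariant under $\vartheta$. Let $\rho\in[0,1]$ and let $w$ be the solution with $w(x,0)=\rho x$. There is a random variable $g$ such that, almost surely,
$$\lim_{\ep\to0,\ \ep(x,k)\to(y,t)}\ep w(x,k)=\rho y-tg\qquad\forall(y,t)\in\R\times[0,+\infty).$$
\end{Theorem}

By (S1) and (S2), the difference $D$ of two solutions satisfies the maximum principle
\begin{equation}\label{maxp}
\min_{|y-x|\le R}D(y,k)\le D(x,k+1)\le\max_{|y-x|\le R}D(y,k) .
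\end{equation}
Since constants are solutions, every solution satisfies $|w(x,k+1)-w(x,k)|\le R$. The next lemma says that large upward oscillations of $D$ cannot be created. It is the place where the dimension is used.

\begin{Lemma}[Crossings]\label{lem:cross}
Let $D$ be the difference of two solutions and let $K>2R$. Set
$$B_K=\Big\{x\in\Z:\ \sup_{y\ge x}D(y,0)\ge D(x,0)+K\Big\} .$$
Then, for all integers $m\ge1$ and $n,k\ge0$,
$$\sum_{|x|\le n}\big(D(x+m,k)-D(x,k)-K\big)_+\le m\ \#\{x\in B_K:|x|\le n+m+Rk\} .$$
\end{Lemma}

\begin{proof}
Fix a residue class modulo $m$. For $a\in\R$, let $J(a)$ be the number of $x\in[-n,n]$ in this class such that $D(x,k)\le a$ and $D(x+m,k)\ge a+K$. The part of the sum which corresponds to this class equals $\int J(a)\,da$.

These points $x$, together with the points $x+m$, form a sequence $x_1<y_1<\dots<x_{J(a)}<y_{J(a)}$ along which $D(\cdot,k)$ is alternately $\le a$ and $\ge a+K$. The function $D(\cdot,k)$ is $1$-Lipschitz, so consecutive points are more than $2R$ apart. By \eqref{maxp}, we can move each point by at most $R$ and get the same inequalities at time $k-1$. The order of the points is unchanged. Repeating this, we find such a sequence at time $0$, inside $I=[-n-m-Rk,n+m+Rk]$.

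Each interval $[x_j,y_j)$ of this last sequence contains a site $x$ with $D(x,0)\le a<D(x+1,0)$. This site belongs to $B_K$, because $D(y_j,0)\ge a+K$. Hence
$$J(a)\le\sum_{x\in B_K\cap I}\mathbf 1_{\{D(x,0)\le a<D(x+1,0)\}} .$$
Integrating in $a$ gives $\int J\le\#(B_K\cap I)$. It remains to sum over the $m$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scheme}]
For each $x$, the quantity $Tw(x)-w(x)$ is a bounded and uniformly Lipschitz function of the $2R$ increments of $w$ around $x$. By the Arzel\`a--Ascoli theorem, the schemes of range $R$ form a compact metrizable space for pointwise convergence, and $(T,w)\mapsto Tw(x)$ is continuous. By ergodic decomposition we may assume that $\mathbb Q$ is ergodic.

Let $\mathcal Y$ be the compact space of pairs $(\mathbf T,W)$, where $W:\Z^2\to\R$ satisfies $W(0,0)=0$, $W(\cdot,k)\in\cK$ and $|W(x,k+1)-W(x,k)|\le R$. For $\zeta\in\Z^2$ put $\vartheta_\zeta(\mathbf T,W)=(\vartheta_\zeta\mathbf T,W(\zeta+\cdot)-W(\zeta))$. Let $\mathcal X\subset\mathcal Y$ be the closed invariant set on which $W$ is a solution for $\mathbf T$.

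\medskip
\emph{Step 1: States and correctors.} A \emph{state} is an ergodic invariant probability $\mu$ on $\mathcal X$ with first marginal $\mathbb Q$. Its density and its flux are
$$\rho(\mu)=\int W(1,0)\,d\mu,\qquad q(\mu)=-\int W(0,1)\,d\mu .$$
By the multiparameter ergodic theorem, $\mu$-almost every pair is \emph{generic}: for every rectangle $Q\subset\R^2$, the empirical measure of its translates over $\Z^2\cap\ep^{-1}Q$ converges to $\mu$. For a generic pair the rescalings of $W$ are uniformly Lipschitz and their gradients converge weakly to a constant, so
\begin{equation}\label{plane}
\ep W(x,k)\to\rho(\mu)y-q(\mu)t\qquad\text{as }\ep(x,k)\to(y,t).
\end{equation}
For $\mathbb Q$-almost every $\mathbf T$ there is $W$ such that $(\mathbf T,W)$ is generic and lies in any prescribed set of full $\mu$-measure. We call such a $W$ a corrector for $\mu$.

Applying \eqref{maxp} to correctors of two states in the same environment, we get
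$$|q(\mu)-q(\mu')|\le R\,|\rho(\mu)-\rho(\mu')| .$$
Let $\mathcal R$ be the closure of the set of densities of states. There is thus a Lipschitz function $g$ on $\mathcal R$ such that $q(\mu)=g(\rho(\mu))$ for every state. By (S3), $\mathcal R$ contains $0$ and $1$.

The rescalings of $w$ are uniformly Lipschitz. So it is enough to identify, for almost every $\mathbf T$, every locally uniform limit $\bar w$ along a sequence $\ep\to0$.

\medskip
\emph{Step 2: The case $\rho\in\mathcal R$.} Take a sequence of states $\mu_n$ with $\rho(\mu_n)\to\rho$. Comparing $w$ with a corrector for $\mu_n$ by \eqref{maxp} and \eqref{plane} gives
$$|\bar w(y,t)-\rho(\mu_n)y+q(\mu_n)t|\le|\rho-\rho(\mu_n)|(|y|+Rt) .$$
Hence $\bar w=\rho y-tg(\rho)$.

\medskip
\emph{Step 3: The case $\rho\notin\mathcal R$.} Let $(\rho_-,\rho_+)$ be the component of $[0,1]\setminus\mathcal R$ which contains $\rho$. Choose $\alpha,\beta$ such that $g(\rho_\pm)=\alpha\rho_\pm+\beta$. Fix $\mathbf T$ generic for $\mathbb Q$, and a closed rectangle $Q\subset\R\times(0,+\infty)$. Extend $w$ by $w(\cdot,k)=w(\cdot,0)$ for $k<0$.

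Along a subsequence, the empirical measures of $\vartheta_\zeta(\mathbf T,w)$ over $\zeta\in\Z^2\cap\ep^{-1}Q$ converge to a probability $\nu$ on $\mathcal Y$. It is invariant, it is carried by $\mathcal X$, and its first marginal is $\mathbb Q$. Write its ergodic decomposition as $\nu=\int\mu\,\Pi(d\mu)$. Since $\mathbb Q$ is ergodic, $\Pi$-almost every $\mu$ is a state. We show in Step 4 that
\begin{equation}\label{trap}
\rho_-\le\rho(\mu)\le\rho_+\qquad\text{for }\Pi\text{-almost every }\mu .
\end{equation}
As $\rho(\mu)\in\mathcal R$, this forces $\rho(\mu)\in\{\rho_-,\rho_+\}$, and so $q(\mu)=\alpha\rho(\mu)+\beta$. Therefore
$$\frac1{|Q|}\int_Q\big(\partial_t\bar w+\alpha\,\partial_y\bar w+\beta\big)=\int\big(W(0,1)+\alpha W(1,0)+\beta\big)\,d\nu=0 .$$
Since $Q$ is arbitrary, the Lipschitz function $\bar w$ solves $\partial_t\bar w+\alpha\partial_y\bar w+\beta=0$ almost everywhere. Its initial value is $\rho y$. Hence $\bar w=\rho y-t(\alpha\rho+\beta)$.

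\medskip
\emph{Step 4: Proof of \eqref{trap}.} Let $\mu'$ be a state with density $\rho'\ge\rho_+$. Let $W'$ be a corrector for $\mu'$, and apply Lemma \ref{lem:cross} to $D=w-W'$. A site $x$ belongs to $B_K$ exactly when $\vartheta_{x,0}(\mathbf T,W')$ belongs to
$$E_K=\Big\{\sup_{y\ge0}\big(\rho y-W(y,0)\big)\ge K\Big\} .$$
Since $\rho<\rho'$, \eqref{plane} implies $\mu'(E_K)\to0$ as $K\to\infty$. By Birkhoff's theorem for $\vartheta_{1,0}$, the set $B_K$ has an asymptotic density $\beta_K$ for $\mu'$-almost every pair. This density is nonincreasing in the integer $K$ and has mean $\mu'(E_K)$. We may therefore choose the corrector so that $\beta_K\to0$.

Write $\Delta_mh(x,k)=h(x+m,k)-h(x,k)$. We have
$$\Big(\frac{\Delta_mw}m-\rho'\Big)_+\le\frac Km+\frac{(\Delta_mD-K)_+}m+\Big|\frac{\Delta_mW'}m-\rho'\Big| .$$
Average this over $\Z^2\cap\ep^{-1}Q$ and let $\ep\to0$. We use Lemma \ref{lem:cross} on each row for the second term, and the genericity of $W'$ for the third. This gives
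$$\int\Big(\frac{W(m,0)}m-\rho'\Big)_+d\nu\le\frac Km+C_Q\,\beta_K+\int\Big|\frac{W(m,0)}m-\rho'\Big|\,d\mu',$$
where $C_Q$ depends only on $Q$ and $R$. By Jensen's inequality in each ergodic component, the left-hand side is at least $\int(\rho(\mu)-\rho')_+\Pi(d\mu)$. The last integral on the right tends to $0$ as $m\to\infty$, by \eqref{plane}. Letting $m\to\infty$ and then $K\to\infty$, we obtain $\rho(\mu)\le\rho'$ for $\Pi$-almost every $\mu$.

We apply this to a fixed sequence of states with $\rho'\to\rho_+$, and get the upper bound in \eqref{trap}. The lower bound follows in the same way from $D=W'-w$ and states with density $\rho'\le\rho_-$. Only countably many correctors have been used, so the exceptional set of $\mathbf T$ does not depend on $Q$ or on the subsequences.
\end{proof}

\subsection{Solutions with linear data}

For $p\ge1$ and $a\in\Z$, let $U^{p,a}$ be the solution of \eqref{model} with $U^{p,a}_i(0)=\lceil p(i-a)\rceil$.

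\begin{Proposition}\label{pr:planar}
For each rational $p\ge1$ there is a random variable $\bar F^\omega(p)$, depending only on the road, such that the following holds almost surely. For every $c\in\R$ and all integers $a_\ep$ with $-\ep pa_\ep\to c$,
$$\lim_{\ep\to0,\ \ep(i,s)\to(\xi,t)}\ep U_i^{p,a_\ep}(s)=c+p\xi+t\bar F^\omega(p) .$$
\end{Proposition}

\begin{proof}
Let $\rho=1/p$ and $w_\rho(x)=\rho x$. Fix $\ell$, and set $T_k=T^{\tau_{0,k\ell}\omega}$ with the schemes of Lemma \ref{lem:approx}. The law of $(T_k)$ is invariant under $\vartheta$. Let $g_\ell$ be the limit given by Theorem \ref{th:scheme}, and put $f_\ell=g_\ell/\ell$. With $k=\lfloor s/\ell\rfloor$, Corollary \ref{cor:tele}, Lemma \ref{lem:approx} and Lemma \ref{lem:comp}(iii) give
$$\|S_{0,s}w_\rho-T_{k-1}\cdots T_0w_\rho\|\le Cs\,\ell^{-1/3}+M(1+\ell) .$$
So, for almost every $\omega$ and every $\ell$, all the limit points of $\ep S_{0,s}w_\rho(x)$ as $\ep(x,s)\to(y,t)$ are within $Ct\ell^{-1/3}$ of $\rho y-tf_\ell$. Thus $(f_\ell)$ is a Cauchy sequence. If $f^\omega$ is its limit, then
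$$\ep S_{0,s}w_\rho(x)\to\rho y-tf^\omega .$$

The counting function of $U^{p,a}$ is $N^{p,a}=N[\lfloor w_\rho\rfloor+a,0]$, and $|\bE N^{p,a}(\cdot,s)-a-S_{0,s}w_\rho|\le1$ on $\Z$. By Theorem \ref{th:conc} and the Borel--Cantelli lemma, almost surely and for all large $n$,
$$|N^{p,a}(x,s)-\bE N^{p,a}(x,s)|\le n^{2/3}\qquad\text{for all integers }|a|,|x|\le n,\ 0\le s\le n .$$
Hence $\ep N^{p,a_\ep}(x,s)\to(y-c)/p-tf^\omega$ as $\ep(x,s)\to(y,t)$. This limit is strictly increasing in $y$. Inverting it gives the result, with $\bar F^\omega(p)=pf^\omega$.
\end{proof}

\section{Proof of convergence}

We work on the event where Proposition \ref{pr:planar} holds for all rational $p\ge1$. For a family of solutions satisfying \eqref{init}, let $u^*(\xi,t)$ and $u_*(\xi,t)$ be the upper and lower limits of $\ep U_i^\ep(s)$ as $\ep\to0$ and $\ep(i,s)\to(\xi,t)$. Then
\begin{equation}\label{bounds}
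u_0\le u_*\le u^*\le u_0+V_{\max}t .
\end{equation}
Moreover $u^*-\xi$ and $u_*-\xi$ are nondecreasing in $\xi$.

\begin{Lemma}\label{lem:macro}
For rational $p\ge1$, $\xi\in\R$ and $0<h\le t$,
\begin{align*}
u^*(\xi,t)&\le h\bar F^\omega(p)+\max_{|\eta|\le2Mh}\big[u^*(\xi+\eta,t-h)-p\eta\big],\\
u_*(\xi,t)&\ge h\bar F^\omega(p)+\min_{|\eta|\le2Mh}\big[u_*(\xi+\eta,t-h)-p\eta\big].
\end{align*}
\end{Lemma}

\begin{proof}
Let $P(\xi',t')=c+p\xi'+t'\bar F^\omega(p)$, with $c$ such that $P>u^*$ on $I\times\{t-h\}$, where $I=[\xi-2Mh,\xi+2Mh]$. Let $U^{p,a_\ep}$ converge to $P$ as in Proposition \ref{pr:planar}. By compactness, for small $\ep$ we have $U^\ep_j\le U^{p,a_\ep}_j$ at time $(t-h)/\ep$, for all $j$ such that $\ep j\in I$. If $\ep(i,s)\to(\xi,t)$, Lemma \ref{lem:comp}(ii) gives $U^\ep_i(s)\le U_i^{p,a_\ep}(s)+1$ for small $\ep$. Hence $u^*(\xi,t)\le P(\xi,t)$. Taking the infimum over $c$ proves the first inequality. The second is symmetric.
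\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first establish the properties of $\bar F^\omega$. Clearly $0\le\bar F^\omega\le V_{\max}$ and $\bar F^\omega(1)=0$. If $p<p'$, then $U_i^{p,0}(0)\le U_i^{p',0}(0)$ for $i\ge0$, so $\bar F^\omega(p)\le\bar F^\omega(p')$ by Lemma \ref{lem:comp}(i). Lemma \ref{lem:macro}, applied to $U^\ep=U^{p',0}$, gives
$$|\bar F^\omega(p')-\bar F^\omega(p)|\le2M|p'-p| .$$
We extend $\bar F^\omega$ to $[1,+\infty)$ by continuity and to $(-\infty,1]$ by $0$. Lemma \ref{lem:macro} then holds for all real $p\ge1$.

Next we show that $\bar F^\omega$ is deterministic. Fix $y\in\R$ and $s\ge0$. Almost surely, both $(\omega,Z)$ and $(\tau_{y,s}\omega,Z)$ belong to our event. The family $U_i^{p,0}(s+\cdot)-y$ solves \eqref{model} on the road $\tau_{y,s}\omega$, and its rescalings converge to $p\xi+t\bar F^\omega(p)$. Lemma \ref{lem:macro} on this road gives $\bar F^{\tau_{y,s}\omega}(p)=\bar F^\omega(p)$. By ergodicity, $\bar F^\omega$ is almost surely equal to a deterministic function $\bar F$.

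Now let $\phi$ be a $C^1$ function such that $u^*-\phi$ has a local maximum, equal to $0$, at $(\xi,t)$ with $t>0$. Since $u^*-\xi$ is nondecreasing in $\xi$, we have $p:=\partial_\xi\phi(\xi,t)\ge1$. For small $h$, Lemma \ref{lem:macro} gives
$$\phi(\xi,t)\le h\bar F(p)+\max_{|\eta|\le2Mh}\big[\phi(\xi+\eta,t-h)-p\eta\big]=\phi(\xi,t)+h\big(\bar F(p)-\partial_t\phi(\xi,t)\big)+o(h) .$$
So $\partial_t\phi\le\bar F(\partial_\xi\phi)$ at $(\xi,t)$, and $u^*$ is a subsolution of \eqref{macro}. In the same way, $u_*$ is a supersolution. By \eqref{bounds} and Proposition \ref{pr:visc}, $u^*=u_*=u$, which is the stated convergence. The event which we used does not depend on the initial data.
\end{proof}

\section{On the assumption on the drivers}

\subsection{Arbitrary distributions of the maximal speed}

\begin{proof}[Proof of Proposition \ref{pr:speeds}]
For $k\ge2$, let $a^k$ be a measurable function on $\cZ$ with finitely many values and $|a^k/a-1|\le1/k$. After removing a null set of types, each of these values has positive probability. The velocity $\lambda a^k_zG_z$ then satisfies $(H_5)$(a), with $A_z$ equal to the set where $a^k$ is minimal. Let $\bar F_k^\lambda$ be its effective velocity.

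By Lemma \ref{lem:comp}(i), $\bar F_k^\lambda$ is nondecreasing in $\lambda$. It is bounded and Lipschitz in $p$, uniformly in $k$ and for bounded $\lambda$, because $M$ depends only on $L$, $V_{\max}$ and $d$. Along a subsequence, $\bar F_k^\lambda$ therefore converges locally uniformly to some $\bar F^\lambda$, for every rational $\lambda>0$. By monotonicity, for every real $\lambda>0$ outside a countable set, $\bar F^{\lambda'}$ has a locally uniform limit $\bar F$ as $\lambda'\to\lambda$ through the rationals.

Fix such a $\lambda$, and rationals $\lambda'<\lambda<\lambda''$. For large $k$ we have $\lambda'a^kG\le\lambda V\le\lambda''a^kG$. By Lemma \ref{lem:comp}(i) and Theorem \ref{th:main}, almost surely the limits $u_*$ and $u^*$ for the velocity $\lambda V$ lie between the solutions of \eqref{macro} for $\bar F_k^{\lambda'}$ and for $\bar F_k^{\lambda''}$. Let $k\to\infty$ and then $\lambda',\lambda''\to\lambda$. By Proposition \ref{pr:visc}, both bounds converge to the solution for $\bar F$.

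If $G$ does not depend on $t$, a change of the time scale gives $\bar F_k^\lambda=\lambda\bar F_k^1$. In that case no value of $\lambda$ is exceptional.
\end{proof}

\subsection{A counterexample for ergodic drivers}

\begin{proof}[Proof of Proposition \ref{pr:counter}]
For $k\ge1$, let $\ell_k=\exp(k^2)$. Let $c_k=1$ if $k$ is odd and $c_k=2$ if $k$ is even. Let $\Omega=\prod_k\R/\ell_k\Z$, with its Haar measure, and put $\tau_{x,t}\omega=(\omega_k+x-c_kt)_k$. Euler's number is transcendental, so $1,1/\ell_1,1/\ell_2,\dots$ are rationally independent. Hence $\tau_{2,0}$ fixes no nontrivial character of $\Omega$, and it is ergodic. The whole action is then ergodic too.

Set $d_k(x,t,\omega)={\rm dist}(x-c_kt+\omega_k,\ell_k\Z)$ and $\Phi_0=1$. Define
$$\Phi_k=\begin{cases}\min(\Phi_{k-1},1+d_k)&\text{if $k$ is odd,}\\ \max(\Phi_{k-1},2-d_k)&\text{if $k$ is even,}\end{cases}\qquad\Phi=\limsup_{k\to\infty}\Phi_k .$$
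The field $\Phi$ is stationary and $1$-Lipschitz in $x$, with values in $[1,2]$. It equals $c_k$ at every point where $d_k=0$ and $d_j\ge1$ for all $j>k$.

Let $t_k=k\ell_k$ and $Q_k=[-4t_k,4t_k]\times[0,t_k]$. For $j>k$, the probability that $d_j<1$ somewhere in $Q_k$ is at most $14t_k/\ell_j$. These bounds are summable over the pairs $j>k$. So almost surely, for all large $k$, the lines $\{d_k=0\}$ are integral curves of $\dot X=\Phi(X,t,\omega)$ inside $Q_k$. They have speed $c_k$ and spacing $\ell_k$. By uniqueness, the solution with $X(0)=0$ stays between two consecutive such lines up to time $t_k$. Thus $|X(t_k)/t_k-c_k|\le1/k$, and
\begin{equation}\label{nolimit}
\liminf_{t\to+\infty}X(t)/t=1,\qquad\limsup_{t\to+\infty}X(t)/t=2 .
\end{equation}

Now take $\cZ=\Omega$. Let $Z_0$ be uniform and independent of $\omega$, and let $Z_i=\tau_{-2i,0}Z_0$. This sequence is stationary and ergodic. The velocity
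$$V_z(e,x,t,\omega)=\min\big((e-1)_+,1\big)\,\Phi(x,t,\omega+z)$$
satisfies $(H_1)$--$(H_4)$. Since $\Phi(2i+x,t,\omega+Z_i)=\Phi(x,t,\omega+Z_0)$, the solution starting from $U_i(0)=2i$ is $U_i(t)=2i+X(t)$, where $X$ is the integral curve for $\omega+Z_0$. This point of $\Omega$ is uniformly distributed, so \eqref{nolimit} applies.
\end{proof}

On the road just constructed, an isolated car has no asymptotic speed. Theorem \ref{th:main} shows that a traffic made of finitely many i.i.d. types on the same road nevertheless has a deterministic fundamental diagram.

\end{document}
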